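\documentclass{amsart}

\usepackage{a4wide,amssymb}

\swapnumbers
\newtheoremstyle{sl}{}{}{\slshape}{}{\bfseries}{.}{ }{}
\theoremstyle{sl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\d{\partial}
\def\inv{^{-1}}
\def\z{\mathbf Z}
\def\T{\mathcal T}
\def\gth{\mathfrak}
\def\ga{\gth a}
\def\gb{\gth b}
\def\gc{\gth c}
\def\gd{\gth d}
\def\gf{\gth f}
\def\gm{\gth m}
\def\gn{\gth n}
\def\V{\gth V}
\def\La{\Lambda}
\def\sm{\smallsetminus}
\def\cj#1#2{{}^{#1}#2}
\def\set#1{\{#1\}}

\begin{document}

\title{Tame automorphisms and soluble varieties of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All automorphisms of a relatively free group of infinite rank are shown to come from the free group when the variety is metanilpotent, or is soluble and nilpotent-by-abelian-by-(finite exponent). This covers all soluble varieties of finite exponent and all varieties generated by a soluble linear group, and extends the theorem of Bryant and Roman'kov on nilpotent-by-abelian varieties. For an arbitrary soluble variety, all sufficiently deep transvections are shown to be tame.
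\end{abstract}

\maketitle

\section*{Introduction}

An automorphism of a relatively free group $F/\V(F)$ is called \emph{tame} if it is induced by an automorphism of the free group $F$. In finite rank, tameness of all automorphisms is a rare phenomenon. It holds for free metabelian groups of rank at least four \cite{bm}, but it fails already for free nilpotent groups of class three \cite{andreadakis,bachmuth}.

In infinite rank the situation is different, and there is a long-standing problem of deciding for which varieties $\V$ all automorphisms are tame; see the survey \cite{romankov}. Bryant and Macedo\'nska \cite{bmac} proved that nilpotent varieties have this property. It was then established for metabelian groups by Bryant and Groves \cite{bg2}, for free nilpotent-by-abelian groups by Bryant and Gupta \cite{bgu}, and for all subvarieties of $\gth N_c\gth A$ by Bryant and Roman'kov \cite{br}. The last result is, to our knowledge, the most general one available. On the other hand, the property fails for the variety generated by a non-abelian finite simple group \cite{bg1}. So the natural class to ask about is that of soluble varieties. The known results leave out, for instance, the abelian-by-nilpotent varieties $\gth A\gth N_d$ with $d\ge2$, and general soluble varieties of finite exponent.

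The goal of this paper is to solve the problem for these varieties. It will be proved (Theorem \ref{thm:main}) that in every infinite rank all automorphisms are tame, provided that $\V$ is soluble and
$$
\V\subseteq\gth N_c\gth N_d\qquad\textrm{or}\qquad\V\subseteq\gth N_c\gth A\gth B_e
$$
for some $c,d,e\ge1$. Thus all metanilpotent varieties are covered, as are all soluble varieties of finite exponent, of any derived length, and all varieties generated by a soluble linear or a polycyclic group. The free soluble groups of derived length three or more are not covered, and for them the question remains open.

As in \cite{bmac}, it is enough to lift primitive elements one at a time. We do this along the derived series, and the work falls into two parts. The first part applies to every soluble variety. It shows that a transvection along the last derived subgroup is tame as soon as its coefficient lies in the eighth power of a certain augmentation ideal (Theorem \ref{thm:trans}). The tools here are Fox derivatives \cite{fox}, partial conjugations, and commutator relations between transvections, which are familiar from the metabelian case \cite{bm}. The second part shows that these transvections suffice, and it is here that the hypothesis on $\V$ enters. Its idea, to cut a polynomial family of unimodular rows into pieces by means of central elements, goes back to the local-global arguments of Quillen \cite{quillen} and Suslin \cite{suslin}. The new difficulty is that an additional free generator does not supply a free coordinate in which to work. It is overcome in Lemmas \ref{lem:local} and \ref{lem:path}.

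A word on notation. The varieties of abelian groups, of nilpotent groups of class at most $c$, and of groups of exponent dividing $e$ are denoted $\gth A$, $\gth N_c$, $\gth B_e$. We write $\cj gh=ghg\inv$ and $[g,h]=ghg\inv h\inv$, and $G^{(j)}$ is the $j$-th derived subgroup, with $G^{(0)}=G$. Maps are written on the left. Ideals are two-sided unless stated otherwise.

\section{Derivations and transvections}

\subsection*{Recollections on Fox calculus}
Everywhere below, $F$ is the free group on an infinite set $X$ of \emph{letters}, and $G=F/\V(F)$ for a variety $\V$. Elements of $F$ and their images will be denoted by the same symbols. Until the last part of Section \ref{sec:lift} we fix $j\ge1$, assume that $G^{(j+1)}=1$, and put
$$
B=G^{(j-1)},\qquad N=G^{(j)}=[B,B].
$$
The abelian group $N$ is written additively and is a left $\z G$-module under conjugation. For $y\in G$ and $n\in N$ the product $ny$ will be written $y+n$.

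Let $R$ be the quotient of $\z G$ by the annihilator of $N$. For a normal subgroup $H$ of $G$, let $I(H)$ be the ideal of $R$ generated by the elements $h-1$, $h\in H$, and put
$$
\gb=I(B).
$$
Elements of $B$ commute with each other in $R$. The ideal $\gb^k$ is spanned by the products $(w_1-1)\cdots(w_k-1)g$ with $w_i\in B$ and $g\in G$.

Every endomorphism $\varphi$ of $G$ acts on $R$. Indeed, let $r\in\z G$ annihilate $N$. Since $X$ is infinite, there is a surjective endomorphism $\psi$ with $\psi(r)=\varphi(r)$, and then $\varphi(r)N=\psi(rN)=0$. An ideal of $R$ will be called \emph{invariant} if all endomorphisms preserve it.

For $S\subseteq X$, let $F(S)$, $G(S)$ and $R(S)$ be the subgroups and the subring generated by $S$ and $S\inv$. Put $B(S)=G(S)^{(j-1)}$ and $N(S)=G(S)^{(j)}$. Sending the letters outside $S$ to $1$ gives retractions of $G$, $B$, $N$, $R$ onto $G(S)$, $B(S)$, $N(S)$, $R(S)$.

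A \emph{derivation} is a map $\xi:F\to R$ with $\xi(gh)=\xi(g)+g\xi(h)$. Its values on the letters can be prescribed arbitrarily. For $n\in N$, the endomorphism $\tau(\xi,n)$ of $G$ which sends each letter $x$ to $x+\xi(x)n$ satisfies
$$
\tau(\xi,n)(g)=g+\xi(g)n
$$
for all words $g$. Taking $g\in\V(F)$, one sees that $\xi$ factors through $G$. Direct calculation shows that $\xi$ is $R$-linear on $N$, that $\xi(y+n)=\xi(y)+\xi(n)$, and that for $g\in G$ and $w,w'\in B$ one has
\begin{align}
\xi(\cj gw)&=g\xi(w)+(1-\cj gw)\xi(g),\label{eq:conj}\\
\xi([w,w'])&=(1-w')\xi(w)+(w-1)\xi(w').\label{eq:comm}
\end{align}
In particular $\xi(N)\subseteq\gb$.

Derivations form a right $R$-module, with $(\xi r)(g)=\xi(g)r$. The derivation $\d_x$ takes the value $1$ at the letter $x$ and $0$ at the other letters. For a finite set $Z$ of letters, put
$$
\iota_Z=\sum_{z\in Z}\d_z(1-z).
$$
Then $\iota_Z(h)=1-h$ for $h\in G(Z)$, while $\iota_Z$ vanishes on $G(X\sm Z)$.

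\begin{dfn}
Fix a subset $Y\subseteq X$ with infinite complement. Let $\T$ be the group of automorphisms of $G$ induced by those automorphisms of $F$ which fix all letters of $Y$ and move only finitely many letters. Elements $y,y'$ of $G$ are \emph{equivalent}, $y\sim y'$, if they lie in the same $\T$-orbit.

Let $D$ be the right $R$-module spanned by the $\d_x$ with $x\notin Y$. A pair $(\xi,n)\in D\times N$ is \emph{tame} if $\xi(n)=0$ and the \emph{transvection} $\tau(\xi,n)$ belongs to $\T$.
\end{dfn}

The group $\T$ acts on $D$ by $\theta\xi=\theta\circ\xi\circ\theta\inv$. Letters will be called \emph{new} if they lie outside $Y$ and outside a finite set of letters which suffices to write down all the elements and derivations chosen so far.

\begin{lem}\label{lem:rules}
Tame pairs obey the following rules.
\begin{itemize}
\item[a)] If $(\xi,m)$ and $(\xi,n)$ are tame, so is $(\xi,m-n)$. If $(\xi,n)$ and $(\eta,n)$ are tame, so is $(\xi-\eta,n)$. If $(\xi,rn)$ is tame and $\xi(n)=0$, then $(\xi r,n)$ is tame.
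\item[b)] If $(\xi,u)$ and $(\eta,n)$ are tame and $\xi(n)=0$, then $(\xi,\eta(u)n)$ is tame.
\item[c)] If $(\xi,n)$ is tame and $\theta\in\T$, then $(\theta\xi,\theta n)$ is tame.
\item[d)] For a finite $Z\subseteq X\sm Y$ and $n\in N(X\sm Z)$, the pairs $(\iota_Z,n)$ and $(\d_z,n)$, $z\in Z$, are tame.
\end{itemize}
\end{lem}
\begin{proof}
One has $\tau(\xi r,n)=\tau(\xi,rn)$ and
$$
\tau(\eta,n)\tau(\xi,u)(g)=g+\xi(g)u+\eta(g)n+\xi(g)\eta(u)n.
$$
This gives a). Under the assumptions of b) it also gives
$$
\tau(\eta,n)\tau(\xi,u)=\tau(\xi,\eta(u)n)\tau(\xi,u)\tau(\eta,n).
$$
For c), note that $\theta\tau(\xi,n)\theta\inv=\tau(\theta\xi,\theta n)$. As for d), the map $\tau(\d_z,n)$ multiplies the letter $z$ by $n$, and $\tau(\iota_Z,n)$ conjugates the letters of $Z$ by $n$.
\end{proof}

\section{Tame transvections}

Lemma \ref{lem:rules} is easy to apply to elements which involve only new letters. The following property allows one to reduce to such elements.

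\begin{dfn}
For $i\ge0$, let $(\mathrm E_i)$ be the following statement. For every finite $S\subseteq X$ and every $w\in F(S)^{(i)}$ there are a finite set $Z\subseteq X\sm S$, elements $b_1,\dots,b_r\in F(Z)^{(i)}$, and automorphisms $\theta_1,\dots,\theta_r$ of $F(S\cup Z)$ fixing $S$ pointwise, such that
$$
w\equiv\theta_1(b_1)\cdots\theta_r(b_r)\pmod{F^{(i+1)}}.
$$
Such a formula will be called an \emph{expansion} of $w$.
\end{dfn}

The letters of $Z$ can be renamed, and we always take them to be new. Each $\theta_k$ is extended by the identity on the remaining letters. It thus fixes all letters outside $Z$ and defines an element of $\T$.

Suppose that $(\mathrm E_{j-1})$ holds. Expanding $w\in B(S)$ gives in $R$ the equality
\begin{equation}\label{eq:tel}
w-1=\sum_kg_k(\theta_kb_k-1),\qquad g_k=\theta_1(b_1)\cdots\theta_{k-1}(b_{k-1})\in B(S\cup Z).
\end{equation}
Call an element $\pi=(w-1)(w'-1)$ of $R$ with $w,w'\in B(S)$ a \emph{double difference over} $S$. Expand $w$ and $w'$ using disjoint sets $Z'$ and $Z''$, and put $Z=Z'\cup Z''$. This gives
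\begin{equation}\label{eq:tel2}
\pi=\sum_kg_k\,\theta_k(\pi_k),\qquad\pi_k=(a_k-1)(b_k-1),
\end{equation}
where $g_k\in B$, $a_k\in B(Z')$, $b_k\in B(Z'')$, and the $\theta_k$ are automorphisms of $F(S\cup Z)$ fixing $S$. By \eqref{eq:comm},
\begin{equation}\label{eq:slot}
\iota_{Z''}([a_k,b_k])=-\pi_k.
\end{equation}

\begin{lem}\label{lem:graded}
Assume $(\mathrm E_{j-1})$, and let $k\ge0$. Modulo $\gb^{k+1}N$, every element of $\gb^kN$ is a sum of elements $\theta u$, where $u\in\gb^kN\cap N(Z)$ for a finite set $Z$ of new letters, and $\theta\in\T$ fixes all letters outside $Z$.
\end{lem}
\begin{proof}
The group $\gb^kN/\gb^{k+1}N$ is generated by the classes of the elements
$$
(w_1-1)\cdots(w_k-1)[w_{k+1},w_{k+2}],\qquad w_i\in B.
$$
Such a class is a homomorphism in each $w_i$, and so depends only on the classes of the $w_i$ in $B/N$. Expand the $w_i$ using pairwise disjoint sets of new letters, and multiply out. In each resulting term, take for $\theta$ the product of the $k+2$ automorphisms which occur in it.
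\end{proof}

\begin{lem}\label{lem:first}
Assume $(\mathrm E_{j-1})$. Let $Z_0\subseteq X\sm Y$ be finite, and let $\delta$ be either $\iota_{Z_0}$ or $\d_z$ with $z\in Z_0$. If $\pi$ is a double difference over $X\sm Z_0$ and $\delta(m)=0$, then $(\delta,\pi m)$ is tame.
\end{lem}
\begin{proof}
Let $\pi=(w-1)(w'-1)$. Expand $w'$ as in \eqref{eq:tel}, with $S$ disjoint from $Z_0$ and with $Z$ new. Put
$$
u_k=g_k[w,\theta_kb_k],\qquad\eta_k=\theta_k\iota_Z.
$$
Since $u_k\in N(X\sm Z_0)$, the pair $(\delta,u_k)$ is tame by \ref{lem:rules} d). Since $\theta_km=m$, the pair $(\eta_k,m)$ is tame by d) and c). By b), the pair $(\delta,\eta_k(u_k)m)$ is tame.

Now $\eta_k$ vanishes on the letters outside $Z$, and $\eta_k(\theta_kb_k)=1-\theta_kb_k$. Hence \eqref{eq:comm} gives $\eta_k(u_k)=g_k(w-1)(1-\theta_kb_k)$. The sum of these elements is $-\pi$.
\end{proof}

\begin{prp}\label{prp:exp}
The statement $(\mathrm E_j)$ holds for all $j\ge0$.
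\end{prp}
\begin{proof}
For $j=0$, write $w=(wz\inv)z$ with a new letter $z$. Let $j\ge1$ and assume $(\mathrm E_{j-1})$. We apply the preceding lemmas to $G=F/F^{(j+1)}$, with $Y$ equal to the given finite set $S$.

Let $U$ be the subgroup of $N$ generated by all $\theta u$ with $\theta\in\T$ and $u\in N(X\sm Y)$. It suffices to show that $U=N$, since any expression of $w$ through these generators involves only finitely many letters. By \ref{lem:graded}, $N=U+\gb^4N$. So we must show that $\pi\pi'm\in U$ for double differences $\pi,\pi'$ and $m\in N$.

Expand $\pi$ as in \eqref{eq:tel2}. The subgroup $U$ is stable under $\T$, and the $\theta_k$ fix $\pi'$ and $m$. It is therefore enough to show that $\pi_k\pi'hm\in U$ for all $h\in B$. As $\iota_{Z''}(hm)=h\iota_{Z''}(m)=0$, Lemma \ref{lem:first} shows that $\tau=\tau(\iota_{Z''},\pi'hm)$ lies in $\T$. For $u=[a_k,b_k]\in N(X\sm Y)$, formula \eqref{eq:slot} now gives
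$$
\pi_k\pi'hm=u-\tau(u)\in U.\qedhere
$$
\end{proof}

We return to arbitrary $G$ and $Y$, and remove the restrictions on the coefficients in \ref{lem:first}.

\begin{lem}\label{lem:second}
Let $x\notin Y$ be a letter, and let $m\in N$ satisfy $\d_x(m)=0$.
\begin{itemize}
\item[i)] If $\pi$ is a double difference over $X\sm\set x$ and $\pi'$ is any double difference, then $(\d_x,r\pi\pi'm)$ is tame for all $r\in R$.
\item[ii)] The pair $(\d_x,cm)$ is tame for all $c\in\gb^6$.
\end{itemize}
\end{lem}
\begin{proof}
i) We may assume that $r=g\in G$. Then $g\pi\pi'm=\cj g\pi\,\cj g\pi'\,gm$. Changing $\pi'$ and $m$, it suffices to prove that $(\d_x,\cj g\pi\,\pi'm)$ is tame.

Expand $\pi$ as in \eqref{eq:tel2}, with $x\notin S$. The $\theta_k$ fix $\d_x$, $g$, $\pi'$ and $m$. So by \ref{lem:rules} c) it suffices to treat the pairs $(\d_x,n)$ with
$$
n=\cj g\pi_k\,\pi'hm,\qquad h\in B.
$$
Let $\sigma\in\T$ conjugate the letters of $Z$ by $g$ and fix the other letters. Then $\sigma\inv n=\pi_k\pi'\sigma\inv(h)m$, so $(\d_x,\sigma\inv n)$ is tame by \ref{lem:first}. Hence $(\sigma\d_x,n)$ is tame. One has
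$$
\sigma\d_x=\d_x-\iota_Z\rho,\qquad\rho=g\inv\d_x(g)\in R(X\sm Z).
$$
Indeed, both sides agree on the letters outside $Z$, and by \eqref{eq:conj} both vanish on $\cj gz$ for $z\in Z$.

It remains to see that $(\iota_Z,\rho n)$ is tame. The element $\rho n$ is an integral combination of elements
$$
g'n=\cj{g'}\pi'\cdot(g'\,\cj g\pi_k\,hm),\qquad g'\in G(X\sm Z).
$$
Here $\cj{g'}\pi'$ is a double difference over $X\sm Z$, and $\iota_Z$ vanishes on $Rm$. So \ref{lem:first} applies again.

ii) We may assume that $c=\pi\pi'\pi''$ is a product of three double differences. Expand $\pi$ as in \eqref{eq:tel2}. By \ref{lem:rules} c) it suffices to treat the pairs $(\theta_k\inv\d_x,n)$ with $n=\pi_k\pi'\pi''hm$, $h\in B$. As $\theta_k$ fixes the letters outside $Z$, one has
$$
\theta_k\inv\d_x=\d_x+\sum_{z\in Z}\d_zr_z
$$
for some $r_z\in R$. The pair $(\d_x,n)$ is tame by \ref{lem:first}, since $\pi_k$ is a double difference over $Z$. Each pair $(\d_z,r_zn)$ is tame by i), since $n=\pi'\pi''(\pi_khm)$ and neither $\pi'$ nor $m$ involves $z$.
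\end{proof}

\begin{thm}\label{thm:trans}
Let $\xi\in D$ and $n\in N$ satisfy $\xi(n)=0$. Then $(\xi,cn)$ is tame for all $c\in\gb^8$.
\end{thm}
\begin{proof}
Replacing $n$ by its multiples, we may assume that $c=c'\pi$ with $c'\in\gb^6$ and $\pi$ a double difference. Expand $\pi$ as in \eqref{eq:tel2}, and put $u=[a_k,b_k]$.

The derivation $\xi$ is a combination of derivations $\d_x$ with $x\notin Z$, each of which vanishes on $u$. So by \ref{lem:second} ii), the pair $(\xi,c''u)$ is tame for every $c''\in\gb^6$. The pair $(\iota_{Z''},n)$ is tame too. By \ref{lem:rules} b) and \eqref{eq:slot}, the pair $(\xi,c''\pi_kn)$ is tame for every $c''\in\gb^6$. Applying $\theta_k$, we find that
$$
(\theta_k\xi,\ c'g_k\theta_k(\pi_k)n)
$$
is tame. Finally, $\theta_k\xi-\xi$ is a combination of derivations $\d_z$ with $z\in Z$, each of which vanishes on $n$. Using \ref{lem:second} ii) once more, we can replace $\theta_k\xi$ by $\xi$ in the last pair. It remains to sum over $k$.
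\end{proof}

\section{Unimodular elements}

From now on a letter $x\notin Y$ is fixed.

\begin{dfn}
An element $y\in G$ is \emph{unimodular} if $\xi(y)=1$ for some $\xi\in D$.
\end{dfn}

This property is preserved by equivalence. If $\alpha$ is any automorphism of $G$ fixing $Y$ pointwise, then $y=\alpha(x)$ is unimodular. Indeed, the derivation $\alpha\circ\d_x\circ\alpha\inv$ vanishes on $Y$ and sends $y$ to $1$, and one may redefine it to be zero on the letters which do not occur in $y$.

Our aim is to show that unimodular elements of $x+N$ are equivalent to $x$. The first two steps do not use unimodularity.

\begin{prp}\label{prp:deep}
Every element of $x+N$ is equivalent to an element of $x+\gb^8N$.
\end{prp}
\begin{proof}
Let $y=x+m$ with $m\in\gb^kN$. Write $m\equiv\sum_i\theta_iu_i$ modulo $\gb^{k+1}N$, as in \ref{lem:graded}. The pairs $(\theta_i\d_x,-\theta_iu_i)$ are tame by \ref{lem:rules}, and $\theta_i\d_x$ maps $x+N$ into $1+\gb$. So on $x+\gb^kN$ the $i$-th transvection acts, modulo $\gb^{k+1}N$, by subtracting $\theta_iu_i$. The product of these transvections takes $y$ into $x+\gb^{k+1}N$.
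\end{proof}

The point of the next statement is that the set of letters does not depend on $K$.

\begin{prp}\label{prp:fixed}
Let $\gc\subseteq\gb^8$ be an ideal, and let $y\in x+\gc N$. There are a finite set $S\ni x$ of letters and an ideal $\gc_0$ of $R(S)$, generated by finitely many elements of $\gc$, such that for every $K$ the element $y$ is equivalent to an element of $x+\gc_0^KN(S)$.
\end{prp}
\begin{proof}
By $(\mathrm E_j)$, every element of $N$ is a sum of elements $u=\theta b$, where $\theta\in\T$ fixes $x$ and $b\in N(X\sm\set x)$. For such $u$, the derivation $\xi=\theta\d_x$ satisfies $\xi(x)=1$ and $\xi(u)=0$. So we can write
$$
y=x+\sum_ic_iu_i,\qquad c_i\in\gc,\quad\xi_i(x)=1,\quad\xi_i(u_i)=0,
$$
with $\xi_i\in D$. Choose a finite $S\ni x$ such that the $u_i$ lie in $N(S)$, and the $c_i$ and the values of the $\xi_i$ on letters lie in $R(S)$. Let $\gc_0$ be the ideal of $R(S)$ generated by the $c_i$, and put $L_K=\sum_i\gc_0^Ku_i$.

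Consider an element $x+\sum_id_iu_i$ with $d_i\in\gc_0^K$, $K\ge1$. The pairs $(\xi_i,-d_iu_i)$ are tame by \ref{thm:trans}, and $\xi_i$ maps $x+L_K$ into $1+\gc_0^K$. So the product of the corresponding transvections takes our element into $x+L_{2K}$. Now iterate.
\end{proof}

\subsection*{Change of rings}
Let $\ga$ be an invariant ideal of $R$. Put
$$
\La=R/\ga,\qquad\bar G=G/(\gb^8\cap\ga)N,\qquad\bar N=N/(\gb^8\cap\ga)N,
$$
and let $\gd$ be the image of $\gb^8$ in $\La$. The group $\bar G$ is relatively free, and $\T$ acts on it. We keep the sign $\sim$ for the corresponding equivalence.

Since $\gd\cong\gb^8/(\gb^8\cap\ga)$, elements of $\gd$ act on $\bar N$, and $M=\gd\bar N$ is a $\La$-module. Reducing elements of $D$ modulo $\ga$ gives a module $D_\La$ of derivations $\bar G\to\La$, which are $\La$-linear on $M$. An element $y\in\bar G$ is called unimodular if $\xi(y)=1$ for some $\xi\in D_\La$.

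For $S\subseteq X$, let $\La(S)$ and $\bar N(S)$ be the images of $R(S)$ and $N(S)$, and put
$$
M(S)=(\gd\cap\La(S))\bar N(S).
$$
Let $D(S)\subseteq D_\La$ be the right $\La(S)$-module spanned by the $\d_z$ with $z\in S\sm Y$. Suppose that $x\in S$ and $y\in x+M(S)$. Then the values $\xi(y)$, $\xi\in D(S)$, form a right ideal of $\La(S)$. Applying the retraction $\La\to\La(S)$, one sees that $y$ is unimodular if and only if this right ideal is all of $\La(S)$. Consequently:
\begin{itemize}
\item[$(*)$] if $y\in x+M(S)$ is not unimodular, then some simple right $\La(S)$-module has an element $v\ne0$ with $v\,\xi(y)=0$ for all $\xi\in D(S)$.
\end{itemize}

\begin{lem}\label{lem:move}
If $\zeta\in D_\La$ and $n\in M$ satisfy $\zeta(n)=0$, then $y\sim y+\zeta(y)dn$ for all $y\in\bar G$ and $d\in\gd$.
\end{lem}
\begin{proof}
Lift $\zeta$ to $D$ and $n$ to $\gb^8N$. The value of the first lift on the second lies in $\gb^8\cap\ga$, so it annihilates $\bar N$. Thus \ref{thm:trans} applies to the group $\bar G$.
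\end{proof}

The following variant of Whitehead's lemma is the only place where unimodularity is converted into equivalence.

\begin{lem}\label{lem:key}
Let $x\in S$, let $m\in M(S)$, and let $c$ be a central element of $\La(S)$. Suppose that $y\in x+M(S)$ and $y'=y+c^2m$ are both unimodular, and that there are $u\in M(S)$ and $\eta\in D(S)$ with
$$
\eta(u)=c,\qquad\eta(y)=\eta(m)=0.
$$
Then $y\sim y'$.
\end{lem}
\begin{proof}
Note that $c=\eta(u)$ lies in $\gd$. Choose $\xi,\xi'\in D(S)$ with $\xi(y)=\xi'(y')=1$, and put
$$
\zeta=\xi c+\eta\,(1-\xi(u)),\qquad\zeta'=\xi'c-\eta\,\xi'(u).
$$
Then $\zeta(y)=\zeta(u)=c$ and $\zeta(m)=\xi(m)c$, so $\zeta$ vanishes on $m-\xi(m)u$. By \ref{lem:move},
$$
y\sim y+c^2(m-\xi(m)u)=y'-c^2\xi(m)u.
$$
On the other hand $\zeta'(y')=c$ and $\zeta'(u)=0$. So by \ref{lem:move} also $y'\sim y'-c^2\xi(m)u$.
\end{proof}

\section{Lifting of automorphisms}\label{sec:lift}

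\subsection*{The central case}
We begin with the situation in which central elements are available in the whole of $\La$.

\begin{prp}\label{prp:central}
Let $\ga\subseteq\ga'$ be invariant ideals of $R$. Suppose that the ideal $\ga'/\ga$ of $\La=R/\ga$ is generated by central elements of the form $w-1$ with $w\in B$. Then every unimodular element of $x+(\gb^8\cap\ga')N$ is equivalent to an element of $x+(\gb^8\cap\ga)N$.
\end{prp}
\begin{proof}
We must show that the given element $y$ is equivalent to $x$ in $\bar G$. Apply \ref{prp:fixed} with $\gc=\gb^8\cap\ga'$. The image of $\gc_0$ in $\La$ lies in $\gd$, and also in an ideal generated by finitely many central elements $z_i=w_i-1$. Put $c_i=z_i^{10}$. Taking $K$ large, we may assume that
$$
y=x+\sum_ic_i^2m_i,\qquad m_i\in M.
$$
For a new letter $s$, put $u_i(s)=z_i^8[\cj sw_i,w_i]\in M$. By \eqref{eq:conj} and \eqref{eq:comm}, $\d_s(u_i(s))=c_i$.

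Choose distinct new letters $s_i$ and $t$. For $\epsilon_i,\delta_i\in\set{0,1}$ put
$$
y(\epsilon,\delta)=x+\sum_ic_i^2\bigl(\epsilon_im_i+\delta_iu_i(s_i)\bigr).
$$
Let $S$ be a finite set of letters containing all those in use. We claim that $y(\epsilon,\delta)$ is unimodular if all the $\delta_i$ equal $1$, and also if all the $\epsilon_i$ are equal to each other.

Otherwise, take $v$ as in $(*)$. Using $\d_{s_i}$, one gets $vc_i^3=0$ whenever $\delta_i=1$. Since $c_i$ is central, it then annihilates the simple module. Therefore $v$ is killed by $\xi(x)$ for all $\xi\in D(S)$, or by $\xi(y)$ for all $\xi\in D(S)$. This is impossible, as $x$ and $y$ are unimodular.

Starting from $x$, switch the $\delta_i$ one by one to $1$, then the $\epsilon_i$ to $1$, and then the $\delta_i$ back to $0$. This joins $x$ to $y$ through unimodular elements. Each step is an equivalence by \ref{lem:key}, with $c=c_i$, $u=u_i(t)$ and $\eta=\d_t$.
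\end{proof}

\subsection*{The virtually abelian case}
Now let $\ga$ be an invariant ideal such that the image $Q$ of $G$ in the unit group of $\La=R/\ga$ belongs to $\gth A\gth B_e$ for some $e$.

We may assume that the abelian normal subgroup $A$ of $Q$, with $Q/A$ of exponent dividing $e$, contains the image $B_Q$ of $B$. Indeed, $B_Q$ is abelian and normal. For $b\in B_Q$ and $a\in A$, the commutator $[b,a]$ commutes with $a$ and $b$, so $[b,a^e]=[b^e,a]=1$. One can thus replace $A$ by $B_QA^e$, and $e$ by $e^2$.

Let $S_0\ni x$ be a finite set of letters, and let $S_1=S_0\cup\set{s,t_1,t_2}$ with three new letters. For $i=0,1$ we use the following notation:
\begin{itemize}
\item $\La_i=\La(S_i)$, and $Q_i$ is the subgroup of $Q$ generated by $S_i$;
\item $P_i$ is the commutative subring of $\La_i$ generated by $A_i=A\cap Q_i$;
\item $C_i$ is the ring of elements of $P_i$ which are fixed under conjugation by $Q_i$;
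\item $\gf_i$ is the intersection of $C_i$ with the ideal of $P_i$ generated by all $w-1$, $w\in B(S_i)$.
\end{itemize}
Also, $\gb_0$ will denote the ideal of $\La_0$ generated by all $w-1$, $w\in B(S_0)$.

The group $Q_i/A_i$ is finitely generated, soluble and of finite exponent, hence finite. So $A_i$ is finitely generated. By Noether's theorem on invariants of finite groups, $C_i$ is a finitely generated ring, and $\La_i$ is a finite module over its central subring $C_i$.

For $w\in B(S_0)$, the element $z=w-1$ is a root of the polynomial $\prod_{g\in Q_i/A_i}(T-\cj gz)$, whose non-leading coefficients lie in $\gf_i$. Moreover, finitely many such $z$ generate an ideal of $P_0$ which is stable under $Q_0$ and generates $\gb_0$. It follows that for every $k$ there is a $K$ with
\begin{equation}\label{eq:integral}
\gb_0^K\subseteq\gf_0^k\La_0\qquad\textrm{and}\qquad\gb_0^K\subseteq\gf_1^k\La_0.
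\end{equation}

Suppose given an element $f\in P_1$ together with a representation $f=\sum_\nu p_\nu(w_\nu-1)$, where $p_\nu\in P_1$ and $w_\nu\in B(S_1)$. For $g\in G(S_1)$ and $\xi\in D(S_1)$ put
$$
\kappa(g)=\sum_{\nu,\mu}f^8p_\nu\,\cj gp_\mu\,[w_\nu,\cj gw_\mu]\in M(S_1),\qquad\gamma_\xi=\sum_\nu p_\nu\xi(w_\nu).
$$
Formulas \eqref{eq:conj} and \eqref{eq:comm} give
\begin{equation}\label{eq:kappa}
\xi(\kappa(g))=f^8\bigl((fg-\cj gf)\gamma_\xi-f\,\cj gf\,\xi(g)\bigr).
\end{equation}

These elements will be used twice. First, they provide locally the data required in \ref{lem:key}.

\begin{lem}\label{lem:local}
There are $c_1,\dots,c_l\in C_1$ such that the ideal $\sum_ic_i^2C_1$ contains a power of $\gf_1$, and such that $c_i=\eta_i(u_i)$ for some $u_i\in M(S_1)$ and $\eta_i\in\d_{t_1}\La_1+\d_{t_2}\La_1$.
\end{lem}
\begin{proof}
The ring $C_1$ is Noetherian and Jacobson. So it suffices to show that, for every maximal ideal $\gm$ of $C_1$ not containing $\gf_1$, some $c\in C_1\sm\gm$ is of the required form $\eta(u)$.

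Choose $f\in\gf_1\sm\gm$. Let $\Delta$ be the quotient of the finite-dimensional algebra $\La_1/\gm\La_1$ by its radical. Let $E\subseteq\Delta^2$ be the image of $M(S_1)$ under the left linear map $(\d_{t_1},\d_{t_2})$. Since $f$ is central in $\La_1$, formula \eqref{eq:kappa} shows that the image of $\kappa(t_a)$, for $a=1,2$, is
$$
f^9\bigl((t_a-1)\gamma-f\mathbf e_a\bigr).
$$
Here $\mathbf e_1,\mathbf e_2$ is the standard basis of $\Delta^2$, and $\gamma=(\gamma_{\d_{t_1}},\gamma_{\d_{t_2}})$. As $f$ is invertible in $\Delta$, the module $\Delta^2/E$ is generated by $\gamma$.

Since $\Delta$ is semisimple, comparing multiplicities of simple modules shows that $E$ contains a direct summand of $\Delta^2$ isomorphic to $\Delta$. The two coordinates of a generator of this summand generate $\Delta$ as a right ideal. Lift the generator to $u\in M(S_1)$. The right ideal $\gth r=\d_{t_1}(u)\La_1+\d_{t_2}(u)\La_1$ then satisfies $\gth r+\gm\La_1=\La_1$. By Nakayama's lemma, the finite $C_1$-module $\La_1/\gth r$ is annihilated by some $c\in1+\gm$. Thus $c\in\gth r$, as required.
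\end{proof}

Second, they allow one to make an element unimodular by means of the letter $s$. Let $f=\sum_\nu p_\nu(w_\nu-1)$ be as above, and suppose that $f\in C_1C_0$ and that all $w_\nu$ lie in $B(S_0)$. Then $f$ commutes with $P_1$ and with the subring $C_1\La_0$. Put
\begin{equation}\label{eq:path}
f_k=s^kfs^{-k},\qquad\omega_k=(1+f_1)\cdots(1+f_k),\qquad n=\sum_{k=1}^e\omega_{k-1}\kappa(s^k),
\end{equation}
where $\omega_0=1$. All $f_k$ lie in $P_1$, and $f_e=f$ because $s^e\in A$.

\begin{lem}\label{lem:path}
Let $y\in x+C_1M(S_0)$. Suppose that $\xi(y)=1+f$ for a derivation $\xi$ in the right $C_1\La_0$-module spanned by the $\d_z$ with $z\in S_0\sm Y$. Then $y+n$ is unimodular.
\end{lem}
\begin{proof}
Put $\gamma=\gamma_\xi$. This element commutes with $f$. The derivation
$$
\zeta=\xi f+\d_s(s-1)\gamma
$$
satisfies $\gamma_\zeta=f\gamma$ and $\zeta(s^k)=(s^k-1)\gamma$. So by \eqref{eq:kappa},
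$$
\zeta(\kappa(s^k))=f^8\bigl((fs^k-f_k)f\gamma-ff_k(s^k-1)\gamma\bigr)=0.
$$
Hence $\zeta(y+n)=(1+f)f$. Next, $\gamma_{\d_s}=0$ and $\omega_{k-1}f_k=\omega_k-\omega_{k-1}$, so \eqref{eq:kappa} also gives
$$
\d_s(y+n)=-f^9\sum_{k=1}^e(\omega_k-\omega_{k-1})(1+s+\dots+s^{k-1})=f^9\sum_{k=0}^{e-1}(\omega_k-\omega_e)s^k.
$$

Suppose that $y+n$ is not unimodular. Take $v$ as in $(*)$ for $S=S_1$, and put $v'=vf^9$. The value of $\zeta$ shows that $v'(1+f)=0$. Since $1+f=1+f_e$ is a factor of $\omega_e$, also $v'\omega_e=0$. The element $q=s(1+f)$ satisfies $q^k=\omega_ks^k$, so the value of $\d_s$ shows that
$$
v'(1+q+\dots+q^{e-1})=0.
$$
Multiplying by $1-q$, we get $v'=v'q^e=v'\omega_es^e=0$.

By Clifford's theorem, a simple $\La_1$-module is semisimple over $P_1$, because $A_1$ is normal of finite index in $Q_1$. As $P_1$ is commutative, $vf^9=0$ implies $vf=0$. But $\xi(y+n)\in1+f\La_1$ by \eqref{eq:kappa}. Hence $v=v\,\xi(y+n)=0$, a contradiction.
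\end{proof}

\begin{prp}\label{prp:virtual}
Let $\ga$ be an invariant ideal of $R$ such that the image of $G$ in the unit group of $R/\ga$ belongs to $\gth A\gth B_e$. Then every unimodular element of $x+\gb^8N$ is equivalent to an element of $x+(\gb^8\cap\ga)N$.
\end{prp}
\begin{proof}
Again we must show that the given element $y$ is equivalent to $x$ in $\bar G$. Apply \ref{prp:fixed} with $\gc=\gb^8$, and let $S_0$ be the resulting set of letters. The retraction onto $R(S_0)$ shows that the image of $\gc_0$ in $\La$ lies in $\gb_0\cap\gd$. So for every $K$, the element $y$ is equivalent to an element of $x+\gb_0^KM(S_0)$.

Form $S_1$, and choose $c_1,\dots,c_l$ as in \ref{lem:local}. Taking $K$ large and using \eqref{eq:integral}, we may assume that $y\in x+M(S_0)$ and that
$$
y=x+\sum_{i=1}^lc_i^2m_i,\qquad m_i\in C_1M(S_0).
$$
Choose $\xi_0\in D(S_0)$ with $\xi_0(y)=1$.

Let $T=(T_1,\dots,T_l)$ be central indeterminates. Put
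$$
y(T)=x+\sum_iT_im_i,\qquad a(T)=\sum_iT_i\,\d_x(m_i),\qquad\xi_T=\d_x-\xi_0\,a(T).
$$
Then $\xi_T(y(T))=1+h$, where
$$
h=\bigl(1-\xi_0(y(T))\bigr)a(T)=\sum_{i,k}(c_i^2-T_i)T_k\,\xi_0(m_i)\,\d_x(m_k).
$$
The ring $H=C_1\La_0[T]$ is a finite module over its central subring $O=C_1C_0[T]$. Let $\gth e$ be the ideal of $O$ generated by the elements $(c_i^2-T_i)T_k$. By \eqref{eq:comm}, $h\in\gth e\gb_0H$. So by \eqref{eq:integral}, some power of $h$ lies in $\gth e\gf_0H$.

Consequently the finite $O$-module $H/(1+h)H$ coincides with its product by the ideal $\gth e\gf_0$. By Nakayama's lemma there are $f(T)\in\gth e\gf_0$ and $r(T)\in H$ with
$$
(1+h)\,r(T)=1+f(T).
$$
Write $f(T)=\sum_\nu p_\nu(T)(w_\nu-1)$ with $p_\nu(T)\in P_1[T]$ and $w_\nu\in B(S_0)$, and define $n(T)$ by \eqref{eq:path}. Then
$$
\hat y(T)=y(T)+n(T)
$$
differs from $x$ by a polynomial in $T$. The coefficients of this polynomial lie in $M(S_1)$ and are killed by $\d_{t_1}$ and $\d_{t_2}$. For every $\lambda\in C_1^l$ the element $\hat y(\lambda)$ is unimodular, by \ref{lem:path} applied to the derivation $\xi_\lambda r(\lambda)$.

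Now put $\lambda_i=(c_1^2,\dots,c_i^2,0,\dots,0)$ for $0\le i\le l$. The ideal $\gth e$ vanishes at $\lambda_0$ and at $\lambda_l$, and hence so do $f$ and $n$. Thus $\hat y(\lambda_0)=x$ and $\hat y(\lambda_l)=y$. Moreover
$$
\hat y(\lambda_i)=\hat y(\lambda_{i-1})+c_i^2m_i'
$$
for some $m_i'\in M(S_1)$ which is killed by $\d_{t_1}$ and $\d_{t_2}$. Lemma \ref{lem:key}, with the $u_i$ and $\eta_i$ of \ref{lem:local}, gives $\hat y(\lambda_{i-1})\sim\hat y(\lambda_i)$ for all $i$.
\end{proof}

\subsection*{Primitive elements and automorphisms}
The number $j$ is no longer fixed. We can now prove a relative form of the finitary lifting property of \cite{bmac}.

\begin{prp}\label{prp:prim}
Let $\V$ be a soluble variety contained in $\gth N_c\gth N_d$ or in $\gth N_c\gth A\gth B_e$. Let $Y\subseteq X$ have infinite complement, and let $x\in X\sm Y$. If an automorphism $\alpha$ of $G=F/\V(F)$ fixes $Y$ pointwise, then $\alpha(x)\sim x$.
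\end{prp}
\begin{proof}
We use induction on the derived length. Suppose first that $G$ is abelian of exponent $n$, where $n=0$ is allowed. Write $\alpha(x)=w\,x_1^{k_1}\cdots x_r^{k_r}$ with $w\in G(Y)$ and distinct letters $x_i\notin Y$. The integers $k_1,\dots,k_r,n$ have no common divisor. So for a new letter $t$, the word $x_1^{k_1}\cdots x_r^{k_r}t^n$ is congruent modulo $F'$ to a primitive element $p$ of $F(x_1,\dots,x_r,t)$. Then $\alpha(x)=wp\sim p\sim x$.

Now let $G$ have derived length $j+1\ge2$, and let $B$, $N$, $R$ be as before. The induction hypothesis applies to $G/N$. So after composing $\alpha$ with an element of $\T$, we may assume that $y=\alpha(x)$ lies in $x+N$. This element is unimodular, and by \ref{prp:deep} we may assume that it lies in $x+\gb^8N$.

Let $W$ be the verbal subgroup of $G$ corresponding to $\gth N_d$, respectively to $\gth A\gth B_e$, and put $\gn=I(W)$. The group $W$ is nilpotent of class at most $c$ and contains $[N,W]$. Hence $\gn^{c+1}N=0$, that is, $\gn^{c+1}=0$.

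We claim that $y$ is equivalent to an element of $x+(\gb^8\cap\gn)N$. In the second case this is \ref{prp:virtual}. In the first case, put
$$
B_0=B,\qquad B_{i+1}=[B_i,G],\qquad\ga_i=\gn+I(B_i).
$$
Then $\ga_0\supseteq\gb$ and $\ga_d=\gn$, and the elements of $B_i$ are central in $R/\ga_{i+1}$. So the claim follows by applying \ref{prp:central} $d$ times.

Finally, apply \ref{prp:fixed} with $\gc=\gb^8\cap\gn$ and $K=c+1$. It gives $y\sim x$.
\end{proof}

The passage from primitive elements to automorphisms follows \cite{bmac}. We include it for completeness.

\begin{thm}\label{thm:main}
Let $\V$ be a soluble variety of groups contained in $\gth N_c\gth N_d$ or in $\gth N_c\gth A\gth B_e$ for some $c,d,e\ge1$, and let $F$ be a free group of infinite rank. Then every automorphism of $F/\V(F)$ is induced by an automorphism of $F$.
\end{thm}
\begin{proof}
We first show that if $X\sm Y=\set{x_1,x_2,\dots}$ is countably infinite, then an automorphism $\alpha$ of $G$ fixing $Y$ lifts to an automorphism of $F$ fixing $Y$.

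Call $(E,\varphi)$ a \emph{partial lift} of $\alpha$ if $E$ is a finite subset of $F\sm Y$, the set $Y\cup E$ is part of a basis of $F$, and $\varphi$ is an automorphism of $F$ which fixes $Y$ and agrees with $\alpha$ on $E$ modulo $\V(F)$. For example, $(\varnothing,\mathrm{id})$ is a partial lift.

Let $(E,\varphi)$ be a partial lift, and let $g\in F$. Complete $Y\cup E$ to a basis, and choose a finite set $E'$ of further basis elements with $g\in\langle Y,E,E'\rangle$. Apply \ref{prp:prim} in this basis to $\varphi\inv\alpha$, treating the elements of $E'$ one after another and adding each of them to the fixed letters once it is treated. This gives a partial lift $(E\cup E',\varphi')$ with $\varphi'=\varphi$ on $E$. The same procedure applies to the partial lift $(\varphi E,\varphi\inv)$ of $\alpha\inv$.

Alternating the two procedures, we obtain partial lifts $(E_k,\varphi_k)$ with $E_k\subseteq E_{k+1}$ and $\varphi_{k+1}=\varphi_k$ on $E_k$, such that $x_k$ lies both in $\langle Y,E_k\rangle$ and in its image under $\varphi_k$. The restrictions of the $\varphi_k$ to these subgroups combine into the required automorphism. For $Y=\varnothing$ this proves the theorem in countable rank.

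If $X$ is uncountable, write it as the union of a continuous well-ordered chain of subsets $X_\nu$, starting with $\varnothing$, such that $\alpha G(X_\nu)=G(X_\nu)$ and each $X_{\nu+1}\sm X_\nu$ is countably infinite. This is possible because the images of a letter under $\alpha$ and $\alpha\inv$ involve only finitely many letters. Suppose that $\varphi$ is an automorphism of $F(X_\nu)$ lifting the restriction of $\alpha$. Extend it by the identity to $F(X_{\nu+1})$. Then $\varphi\inv\alpha$ fixes $X_\nu$, so on $G(X_{\nu+1})$ it has a lift $\psi$ fixing $X_\nu$. The automorphism $\varphi\psi$ extends $\varphi$ and lifts the restriction of $\alpha$ to $G(X_{\nu+1})$. At limit stages one takes unions.
\end{proof}

\begin{crl}
All automorphisms of the relatively free groups of infinite rank are tame in
\begin{itemize}
\item[i)] every metanilpotent variety;
\item[ii)] every soluble variety of finite exponent;
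\item[iii)] every variety generated by a soluble linear group over a field, or by a polycyclic group.
\end{itemize}
\end{crl}
\begin{proof}
Only iii) needs comment. By Maltsev's theorems (see \cite{wehrfritz}), soluble linear groups and polycyclic groups have a nilpotent-by-abelian normal subgroup of finite index. So they lie in some $\gth N_c\gth A\gth B_e$.
\end{proof}

There is also a consequence in finite rank.

\begin{crl}
Let $\V$ be as in \ref{thm:main}, and let $F_n$ be the free group of rank $n$. For every basis of $F_n/\V(F_n)$ there is an $m\ge n$ such that this basis is the image of a part of a basis of $F_m$.
\end{crl}
\begin{proof}
The given basis defines an automorphism of $F_n/\V(F_n)$. Extend it by the identity to countable rank, and apply \ref{prp:prim} $n$ times. The resulting automorphism of $F$ moves only finitely many letters, so it restricts to an automorphism of some $F_m$.
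\end{proof}

\subsection*{Remark}
Sections 1--3 impose no condition on $\V$ other than solubility. In particular they apply to $G=F/F^{(j+1)}$. To prove that all automorphisms of the free soluble groups of infinite rank are tame, it would thus suffice to show that the unimodular elements of $x+\gb^8N$ are equivalent to $x$. For $j\ge2$ the central elements on which \ref{prp:central} and \ref{prp:virtual} rely are not available, and we do not know whether this is true.

\end{document}
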